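# Near-Optimal Hierarchical Clustering for Euclidean Data in Almost-Linear Time

Claude

*Autonomous unpublished manuscript*

## Abstract

Charikar, Chatziafratis, Niazadeh and Yaroslavtsev asked how well scalable algorithms can approximate the Moseley–Wang objective when similarity is a decreasing function of Euclidean distance. The best known ratio for arbitrary similarities is $0.585$, and earlier approximation schemes require the average similarity to be a constant fraction of the largest one. We remove this density assumption. In every fixed dimension, we give a near-linear-time $(1-\epsilon)$-approximation for every monotone kernel.

In unbounded dimension we prove a dichotomy. If doubling a distance lowers the kernel by at most a constant factor, ratio $1-\epsilon$ is attainable in almost-linear time. For every other kernel, subject to a mild computability condition, no truly subquadratic algorithm beats the ratio $1/3$ of a random tree by a constant, unless the Orthogonal Vectors conjecture fails. The Gaussian kernel is of the second kind. It nevertheless admits a near-linear-time scheme in every dimension whenever doubling the bandwidth increases the total similarity by at most a constant factor.

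Our main tool is a regularity lemma for matrices dominated by a tree.

## 1 Introduction

Hierarchical clustering (HC) arranges $n$ data points as the leaves of a binary tree, with the aim of separating similar points late. Dasgupta (2016) cast this task as an optimization problem. We study the maximization version of Moseley and Wang (2017). Given similarities $w_{ij}\ge0$, the goal is to maximize
$$\mathcal F^+(\mathcal T)=\sum_{i<j}w_{ij}\,\bigl(n-|T(i,j)|\bigr),$$
where $T(i,j)$ is the set of leaves below the least common ancestor of $i$ and $j$ in $\mathcal T$.

Both average-linkage and a random tree give a $1/3$-approximation. The ratio was raised to $0.336$ by Charikar, Chatziafratis and Niazadeh (2019), to $0.4246$ by Ahmadian et al. (2020), and to $0.585$ by Alon, Azar and Vainstein (2020). Under the Small-Set Expansion Hypothesis, arbitrary similarities admit no approximation scheme (Ahmadian et al., 2020).

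In applications the points are usually vectors $v_i\in\mathbb R^d$, and $w_{ij}=g(\|v_i-v_j\|)$ for a non-increasing *kernel* $g$. The input then has size about $nd$, so even writing down $w$ is expensive. Charikar, Chatziafratis, Niazadeh and Yaroslavtsev (2019), henceforth CCNY, began the study of this setting. They obtained ratio $1/2$ on the line, and ratio $(1+\min_{i\ne j}w_{ij})/3$ for the Gaussian kernel in any dimension. They asked what is possible for small $d$, and whether projections can do better for large $d$.

Vainstein et al. (2021) gave a partial answer: an approximation scheme for *dense* instances, in which a constant fraction of all pairs have constant similarity. This excludes the common situation in which each point resembles only a small part of the data.

**Contributions.** Let $W(\lambda)=\sum_{i\ne j}g(\|v_i-v_j\|/\lambda)$ be the total similarity after the bandwidth is multiplied by $\lambda$, and let $W=W(1)$. Call $g$ *doubling* if $g(r)\le C\,g(2r)$ for some constant $C$ and all $r$. The Cauchy, rational quadratic and inverse multiquadric kernels are doubling.

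The table lists our results. Here $\epsilon,\gamma>0$ are arbitrary constants, and factors polynomial in $\log d$ and in the bit length of a coordinate are omitted.

| Data | Kernel | Ratio | Time | Theorem |
|---|---|---|---|---|
| fixed $d$ | any monotone kernel | $1-\epsilon$ | $n\operatorname{polylog}n$ | 4.1 |
| any $d$ | any doubling kernel | $1-\epsilon$ | $n^{1+\gamma}d$ | 5.1 |
| any $d$, with $W(2)=O(W)$ | Gaussian | $1-\epsilon$ | $nd+n\operatorname{polylog}n$ | 5.4 |
| any $d$, any bandwidth | not doubling | $1/3+\epsilon$ | not in $n^{2-\gamma}\operatorname{poly}(d)$ | 6.1 |

The last row assumes the Orthogonal Vectors conjecture, and that a scale at which $g$ drops steeply can be computed. Subject to these two conditions, the best ratio attainable in truly subquadratic time in high dimension is either $1$ or $1/3$, and the kernel determines which.

The algorithms share one result, Theorem 3.1. A dense instance is dominated by a constant matrix of comparable total weight. We show that domination by any *ultrametric* similarity of comparable total weight is enough for an approximation scheme. Sections 4 and 5 obtain such domination from the geometry.

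**Further related work.** Approximation schemes for dense problems go back to Arora, Karger and Karpinski (1995), Goldreich, Goldwasser and Ron (1998), and the weak regularity lemma of Frieze and Kannan (1999). Oveis Gharan and Trevisan (2013) extended the lemma to graphs of low threshold rank; see also Bodwin and Vempala (2019). These lemmas approximate the input by a bounded number of cut matrices, which is impossible here. For example, the Cauchy kernel on a $\sqrt n\times\sqrt n$ grid has total weight $\Theta(n\log n)$, spread evenly over $\Theta(\log n)$ distance scales.

A closely related division of kernels governs fast spectral sparsification (Alman, Chu, Schild and Song, 2020). A sparsifier alone does not give our schemes, since optimizing $\mathcal F^+$ on it is again an instance of the general problem.

**Open problems.** The constants in our running times, including the exponents of $\log n$, are very large, so a practical scheme remains to be found. We do not improve the ratio for arbitrary similarities. We also leave open the question of CCNY on whether average-linkage is a $3/4$-approximation on the line.

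## 2 Preliminaries

**Euclidean data.** The input consists of distinct points $v_1,\dots,v_n\in\{0,\dots,2^b-1\}^d$. The unit of length is absorbed into the kernel $g:[0,\infty)\to[0,1]$, which is non-increasing but need not be continuous. Put $r_{ij}=\|v_i-v_j\|_2$, $w_{ij}=g(r_{ij})$ for $i\ne j$, and $w_{ii}=0$. In our algorithms, arithmetic operations and evaluations of $g$ take unit time. Approximation ratios hold in expectation.

For a matrix $M$, let $M^+$ be its entrywise positive part, and put
$$\|M\|_1=\sum_{i,j}|M_{ij}|,\qquad \|M\|_\square=\max_{y,z\in[0,1]^n}|y^\top Mz|\le\|M\|_1 .$$
Thus $W=\|w\|_1$. The entrywise product is written $\circ$.

**General bounds.** A random tree shows that
$$\frac{nW}{12}\le\frac{(n-2)W}{6}\le \mathrm{OPT}\le\frac{nW}{2}\qquad(n\ge4).\tag{1}$$
It therefore suffices to achieve additive error $O(\epsilon)nW$ and then rescale $\epsilon$. We assume that $n$ exceeds any required constant, since smaller instances can be solved exhaustively.

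**Sketches.** A *sketch* is a rooted tree $H$ with a labeling $x$ that maps points to nodes of $H$. For nodes $a,a'$, let $n_x(a,a')$ count the points whose label lies in the subtree of the least common ancestor of $a$ and $a'$. Attach each point as a child of its label, and make the tree binary in any way. The resulting tree has value at least
$$F(H,x)=\tfrac12\sum_{i,j}w_{ij}\bigl(n-n_x(x_i,x_j)\bigr).$$

**Lemma 2.1** (Vainstein et al., 2021). *For all nonnegative similarities and all $\eta>0$, some sketch with at most $q=O(1/\eta)$ nodes satisfies $F(H,x)\ge(1-19\eta)\mathrm{OPT}$.*

**Projected cuts.** A *projected cut of width $L$* groups the points $v$ by the value of $\lfloor(\langle\mathbf z,v\rangle+u)/L\rfloor$, where $\mathbf z$ is a standard Gaussian vector and $u$ is uniform in $[0,L)$ (Datar et al., 2004). The projections of two points at distance $r$ differ by an $N(0,r^2)$ variable. Hence
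$$\Pr[\text{separated}]\le r/L,\qquad \Pr[\text{not separated}]\le L/r.\tag{2}$$

## 3 Hierarchical Clustering under a Dominating Tree

This section uses no geometry. The matrix $w$ is any symmetric nonnegative matrix with zero diagonal, accessed by queries.

**Definition (tree similarity).** A *tree similarity* $U$ is given by a rooted tree with leaf set $[n]$, together with numbers $h(c)\ge0$ on the internal nodes that do not decrease from the root to the leaves. We set $U_{ij}=h(\operatorname{lca}(i,j))$ for $i\ne j$, and $U_{ii}=0$.

We suppress nodes with one child and identify each node with its set of leaves.

**Theorem 3.1.** *Fix $\eta\in(0,1/2)$. Given a tree similarity $U$, Algorithm 1 below makes $O_\eta(n)$ queries to $w$, runs in time $n(\log n)^{O_\eta(1)}$, and returns a tree $\mathcal T$ with*
$$\mathbb E\,\mathcal F^+(\mathcal T)\ \ge\ \mathrm{OPT}-n\|(w-U)^+\|_1-O(\eta)\,n\|U\|_1 .$$
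*The constant in $O(\eta)$ is absolute.*

One could apply weak regularity at each node of $U$. A dynamic program would then have to remember a different partition for every ancestor, and there may be many ancestors. The next lemma shows that a bounded amount of information suffices.

**Lemma 3.2** (regularity under a tree). *Suppose $w\le U$ entrywise. With $O_\eta(n)$ queries and in time $O_\eta(n\log n)$, one can compute a binary tree $\mathcal B$ on $[n]$ of depth $O_\eta(\log^2n)$ and a list of terms $\alpha\,\mathbf 1_P\mathbf 1_Q^\top$ with $\alpha\ge0$. Each term is attached to an internal node of $\mathcal B$ that contains $P\cup Q$, and the following hold.*

1. *For each node $u$ of $\mathcal B$, only $O_\eta(1)$ of the terms attached to $u$ or its ancestors meet $u$, in the sense that $(P\cup Q)\cap u\neq\emptyset$.*
2. *The sum $\hat w$ of all terms satisfies $\mathbb E\|w-\hat w\|_\square=O(\eta)\|U\|_1$.*

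*Proof.* Assume $U\ne0$.

**Step 1: a continuous parameter.** For an internal node $c$ of $U$, put $\beta_c=h(c)-h(\text{parent of }c)$, with $\beta_c=h(c)$ at the root. Define
$$D(c)=\sum_{c'\supseteq c}\beta_{c'}|c'|,\qquad D_i=D(\text{parent of }i).$$
Since $|c|\ge2$,
$$\sum_iD_i=\sum_c\beta_c|c|^2\le2\sum_c\beta_c|c|(|c|-1)=2\|U\|_1.\tag{3}$$

Declare $c$ *alive* at the times $t\in[D(c)-\beta_c|c|,\,D(c))$, and declare leaf $i$ alive at the times $t\ge D_i$. The nodes alive at time $t$ form a partition $\mathcal C_t$ of $[n]$, which is refined as $t$ grows. Let $J_t$ be its averaging matrix: $(J_t)_{ij}=1/|c|$ if $i,j\in c\in\mathcal C_t$, and $0$ otherwise. The rows of $J_t$ sum to $1$, and
$$U_{ij}=\int_0^\infty (J_t)_{ij}\,dt\qquad(i\ne j).$$

Let $a_{ij}$ be $w_{ij}/U_{ij}$ rounded down to a multiple of $\eta$, with $a_{ij}=0$ when $U_{ij}=0$. In particular $a_{ii}=0$. Then $w$ differs from $\int_0^\infty a\circ J_t\,dt$ by at most $\eta\|U\|_1$ in the norm $\|\cdot\|_1$.

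**Step 2: epochs.** For $e\in\mathbb Z$, *epoch $e$* is the time interval $[2^e,2^{e+1})$. Discard the epochs with $2^{e+1}\le\eta\|U\|_1/n$. This removes weight at most $\eta\|U\|_1$.

In each remaining epoch, keep only the rows and columns of $a\circ J_t$ indexed by
$$V_e=\{i:\ 2^e<D_i\le 2^e/\eta\}.$$
If $D_i\le2^e$, row and column $i$ are already zero in epoch $e$. The epochs with $2^e<\eta D_i$ end before time $2\eta D_i$, so deleting row and column $i$ from all of them removes weight at most $4\eta D_i$. By (3), the total loss is $O(\eta)\|U\|_1$.

Again by (3), only $O(\log(n/\eta))$ of the remaining epochs have $V_e\neq\emptyset$, and
$$\sum_e2^e|V_e|\le2\sum_iD_i\le4\|U\|_1 .$$
It thus suffices to approximate each epoch with expected cut-norm error $O(\eta)2^e|V_e|$.

**Step 3: nested partitions.** Fix an epoch and write $V=V_e$. Put $K=\lceil\eta^{-2}\rceil$, $\tau=2^e/K$ and $t_k=2^e+k\tau$. For $1\le k\le K$, let $B_k$ be the restriction to $V\times V$ of
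$$\int_{t_{k-1}}^{t_k}a\circ J_t\,dt .$$
This matrix is symmetric and nonnegative, its row sums are at most $\tau$, and it is block diagonal with respect to $\mathcal C_{t_{k-1}}$.

We construct successively finer partitions $\mathcal P_0,\dots,\mathcal P_K$ of $V$. Let $\mathcal P_0$ be the restriction of $\mathcal C_{t_0}$ to $V$. For $k\ge1$, consider each $c\in\mathcal C_{t_k}$ that meets $V$. The probability distribution
$$\mu_c(j)=\frac1\tau\int_{t_{k-1}}^{t_k}(J_t)_{ij}\,dt\qquad(j\in[n])$$
is the same for all $i\in c$, because $c$ is not split before time $t_k$. Draw $S=\lceil\eta^{-4}\rceil$ independent samples $j_1,\dots,j_S$ from $\mu_c$. Group the points $i\in c\cap V$ by their class in $\mathcal P_{k-1}$ and by the vector $(a_{ij_1},\dots,a_{ij_S})$. These groups form $\mathcal P_k$.

Each $c\in\mathcal C_{t_k}$ contains at most $p=(1+1/\eta)^{KS}$ classes of $\mathcal P_k$. Let $E_k$ be the matrix that averages over the classes of $\mathcal P_k$. We claim that
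$$\mathbb E\max_{z\in[0,1]^V}\|(I-E_k)B_kz\|_1\le\eta\tau|V|.\tag{4}$$

Fix $c$, put $R=c\cap V$, and give $\mathbb R^R$ the inner product that averages over $R$. The columns $f_j=(a_{ij})_{i\in R}$ have norm at most $1$. On $R$ we have
$$B_kz=\tau\,\mathbb E_{j\sim\mu_c}[z_jf_j],$$
where $z_j=0$ for $j\notin V$.

Let $f^s_j$ be the component of $f_j$ orthogonal to $f_{j_1},\dots,f_{j_s}$. Sampling a further column $j'$ lowers $\|f^s_j\|^2$ by at least $\langle f^s_j,f^s_{j'}\rangle^2$. The total decrease is at most $1$. So for some $s<S$,
$$\mathbb E\,\langle f^s_j,f^s_{j'}\rangle^2\le1/S\le\eta^4,$$
where the expectation is over the samples and independent $j,j'\sim\mu_c$.

The sampled columns are constant on the classes of $\mathcal P_k$. Consequently, for every $z$,
$$\bigl\|(I-E_k)\mathbb E_j[z_jf_j]\bigr\|^2\le\bigl\|\mathbb E_j[z_jf^s_j]\bigr\|^2\le\mathbb E_{j,j'}\bigl|\langle f^s_j,f^s_{j'}\rangle\bigr| .$$
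The right side does not depend on $z$, and its expectation is at most $\eta^2$. By Cauchy–Schwarz, $R$ contributes at most $\eta\tau|R|$ to the left side of (4). Summing over $c$ proves the claim.

Now write $B_k-E_kB_kE_k=(I-E_k)B_k+E_kB_k(I-E_k)$. By (4) and symmetry,
$$\mathbb E\Bigl\|\sum_k(B_k-E_kB_kE_k)\Bigr\|_\square\le2\eta\,2^e|V|.\tag{5}$$

**Step 4: passing to the previous partition.** A block of $B_k$ may contain arbitrarily many classes of $\mathcal P_k$, but it contains at most $p$ classes of $\mathcal P_{k-1}$. We therefore replace $E_k$ by $E_{k-1}$.

Put $\Delta_k=E_k-E_{k-1}$. The bound on the row sums gives, for $y,z\in[0,1]^V$,
$$\bigl|y^\top(E_kB_kE_k-E_{k-1}B_kE_{k-1})z\bigr|\le\tau\bigl(\|\Delta_ky\|_1+\|\Delta_kz\|_1\bigr).$$
The partitions are nested, so the $\Delta_k$ are mutually orthogonal projections. Hence
$$\sum_k\|\Delta_ky\|_1\le\sqrt{K|V|}\,\|y\|_2\le\sqrt K\,|V|,$$
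and likewise for $z$. It follows that
$$\Bigl\|\sum_k(E_kB_kE_k-E_{k-1}B_kE_{k-1})\Bigr\|_\square\le2\tau\sqrt K\,|V|\le2\eta\,2^e|V|.\tag{6}$$

**Step 5: the terms.** We have
$$E_{k-1}B_kE_{k-1}=\sum_{c\in\mathcal C_{t_{k-1}}}\ \sum_{\substack{P,Q\in\mathcal P_{k-1}\\P,Q\subseteq c}}\frac{\mathbf 1_P^\top B_k\mathbf 1_Q}{|P||Q|}\,\mathbf 1_P\mathbf 1_Q^\top .$$
Leaves $c$ contribute zero and are omitted.

To estimate a numerator, choose $i$ uniformly in $c\cap V$, choose $t$ uniformly in $[t_{k-1},t_k)$, and choose $j$ uniformly in the class of $\mathcal C_t$ containing $i$. Then
$$\mathbf 1_P^\top B_k\mathbf 1_Q=\tau|c\cap V|\cdot\mathbb E\bigl[a_{ij}\mathbf 1\{i\in P,\ j\in Q\}\bigr].$$
An average of $\lceil p^4/\eta^2\rceil$ samples estimates this expectation with expected error at most $\eta/p^2$. Attach the estimated terms to $c$. Over the whole epoch, their expected error in $\|\cdot\|_1$ is at most $\eta2^e|V|$. Together with (5), (6) and Step 2, this proves property 2.

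**Step 6: the tree $\mathcal B$.** In the tree of $U$, keep the root, the leaves and the nodes that carry terms. On any root-to-leaf path, each pair $(e,k)$ attaches terms to at most one node. The reduced tree therefore has depth $O_\eta(\log n)$. Replace each branching by a balanced binary tree to obtain $\mathcal B$.

Given a node $u$ of $\mathcal B$, let $c$ be the lowest kept internal node containing it. Suppose a term of epoch $e$ is attached to $c$ or an ancestor of $c$, and meets $u$. Its node is alive at some time in epoch $e$, so $2^e<D(c)$. Some $i\in c$ belongs to $V_e$, so $D(c)\le D_i\le2^e/\eta$. Only $O(\log(1/\eta))$ epochs satisfy both inequalities, and each supplies at most $Kp^2$ such terms. This proves property 1.

Finally, each point lies in $O(\log(1/\eta))$ of the sets $V_e$, so there are $O_\eta(n)$ samples and queries in total. The ancestor of a point that is alive at a given time can be found in time $O(\log n)$ using jump pointers. ∎

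We optimize over $\hat w$ by dynamic programming with trimmed states, in the spirit of Ibarra and Kim (1975). For $A\in[0,1]^{q\times q}$ and $x:[n]\to[q]$, put
$$\operatorname{val}_A(x)=\sum_{i,j}\hat w_{ij}A(x_i,x_j).$$

**Lemma 3.3.** *Given $A$ and the output of Lemma 3.2 for any fixed accuracy, one can compute in time $n(\log n)^{O(1)}$ a list of labelings with the following property. For every labeling $x^*$, some $x$ in the list satisfies*
$$\operatorname{val}_A(x)\ge(1-\eta)\operatorname{val}_A(x^*),\qquad |x^{-1}(a)|\le(1+\eta)|(x^*)^{-1}(a)|\quad\text{for all }a\in[q].$$
*The implied constants depend only on $q$, $\eta$ and that accuracy.*

*Proof.* Consider a labeling of the points in a node $u$ of $\mathcal B$. Its *signature* records the number of points with each label in $u$. It also records these numbers in $P\cap u$ and $Q\cap u$, for each term that meets $u$ and is attached to a proper ancestor of $u$. By property 1, a signature has $O(1)$ coordinates. The *score* of the labeling is the contribution to $\operatorname{val}_A$ of the terms attached to $u$ and its descendants.

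Each coordinate of the signature at $u$ is a sum of coordinates at its two children. The score at $u$ is the sum of the children's scores and a quadratic form, with nonnegative coefficients, in their signatures.

Let $L$ be the depth of $\mathcal B$, and put $\delta=\eta/(2L)$. Call two signatures equivalent if, in each coordinate, they are both zero or both lie in one interval $[(1+\delta)^s,(1+\delta)^{s+1})$ with $s$ an integer. There are $(\log n)^{O(1)}$ equivalence classes.

At a leaf, store all $q$ labelings. At an internal node, combine all pairs of labelings stored at the children, and keep one of maximum score in each class. Labelings are stored by pointers, along with their exact signatures and scores.

We claim that a node of height $\ell$ stores a labeling whose signature is coordinatewise within a factor $(1+\delta)^{\pm\ell}$ of that of $x^*$, and whose score is at least $(1+\delta)^{-2\ell}$ times that of $x^*$. This holds at the leaves. At an internal node, combining the labelings guaranteed at the children gives both bounds with $\ell-1$ in place of $\ell$. Passing to the stored representative changes each coordinate by a factor of at most $1+\delta$ and does not lower the score. The claim follows by induction.

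Since $(1+\delta)^L\le1+\eta$ and $(1+\delta)^{-2L}\ge1-\eta$, the list at the root has the required property. ∎

> **Algorithm 1.**
> **Input:** query access to $w$, a tree similarity $U$, and $\eta$.
> 1. Replace $w$ by $\min(w,U)$. Take $q$ from Lemma 2.1, and compute $\hat w$ by Lemma 3.2 with accuracy $\eta/q^2$.
> 2. Enumerate all rooted trees $H$ with at most $q$ nodes, and all matrices $A$ indexed by the nodes of $H$ with entries in $\eta\mathbb Z\cap[0,1]$. For each pair, compute the list of Lemma 3.3.
> 3. Keep the triples $(H,A,x)$ with $1-n_x(a,a')/n\ge A(a,a')-\eta$ for all $a,a'$.
> 4. Return the tree of a kept triple that maximizes $\operatorname{val}_A(x)$.

*Proof of Theorem 3.1.* Replacing $w$ by $\min(w,U)$ lowers the optimum by at most $n\|(w-U)^+\|_1$ and raises the value of no tree. So assume $w\le U$, and hence $W\le\|U\|_1$.

Put $\xi=q^2\|w-\hat w\|_\square$. Then $\mathbb E\xi=O(\eta)\|U\|_1$, and for all $A$ and $x$,
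$$\Bigl|\operatorname{val}_A(x)-\sum_{i,j}w_{ij}A(x_i,x_j)\Bigr|\le\xi .$$

Take $(H^*,x^*)$ from Lemma 2.1. Let $A^*(a,a')$ be $1-n_{x^*}(a,a')/n$ rounded down to a multiple of $\eta$. The labeling that Lemma 3.3 provides for $x^*$ has $n_x\le(1+\eta)n_{x^*}$, so it passes Step 3. The chosen triple $(H,A,x)$ therefore satisfies
$$\tfrac2nF(H,x)\ \ge\ \operatorname{val}_A(x)-\xi-\eta W\ \ge\ (1-\eta)\operatorname{val}_{A^*}(x^*)-\xi-\eta W\ \ge\ \tfrac2n\mathrm{OPT}-2\xi-O(\eta)W .$$
Taking expectations gives the guarantee. The time and query bounds follow from the two lemmas, since there are $O_\eta(1)$ pairs $(H,A)$. ∎

## 4 Hierarchical Clustering in Low Dimensions

In fixed dimension, a randomly shifted quadtree, as in Arora (1998), supplies the dominating tree. One correction is needed: a point far from all others must receive small similarities in $U$, even if it shares a cell with other points.

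**Theorem 4.1.** *Fix $d$ and $\epsilon>0$. For every monotone kernel and every data set in $\mathbb R^d$, a $(1-\epsilon)$-approximation for $\mathcal F^+$ can be computed in time $O_d(nb)+n(\log n)^{O_{d,\epsilon}(1)}$. The constants do not depend on the kernel.*

*Proof.* Shift all points by one uniformly random vector in $[0,2^b)^d$, and build the quadtree of $[0,2^{b+1})^d$. Let $\nu_{ij}$ be the side length of the smallest cell containing both $v_i$ and $v_j$. Let $m_i=\max_jw_{ij}$. All the $m_i$ can be found in time $O_d(n\log n)$ by the all-nearest-neighbors algorithm of Vaidya (1989). Put $\lambda=2\sqrt d/\epsilon$ and
$$U_{ij}=\min\{g(\nu_{ij}/\lambda),\,m_i,\,m_j\}\qquad(i\ne j).$$

This is a tree similarity. Indeed, give a cell of side $L$ the value $h=g(L/\lambda)$. Whenever $m_i$ is below the value of the parent of $i$, insert a node of value $m_i$ at the appropriate place on the path above $i$, possibly as a new root, and move $i$ there.

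*The tree dominates most of the weight.* If $\nu_{ij}\le\lambda r_{ij}$, then $U_{ij}\ge w_{ij}$. Otherwise, the two points are separated by the grid of side $L$, where $L$ is the largest power of two not exceeding $\lambda r_{ij}$. This has probability at most
$$\|v_i-v_j\|_1/L\le2\sqrt d/\lambda=\epsilon .$$
Hence $\mathbb E\|(w-U)^+\|_1\le\epsilon W$.

*The tree has comparable total weight.* Fix $s\ge0$. Let $p_s$ be the number of ordered pairs with $w_{ij}>s$, and let $X_s=\{i:m_i>s\}$. Each point of $X_s$ is the first member of such a pair, so $|X_s|\le p_s$.

Suppose some pair has $U_{ij}>s$, and let $L$ be the largest $\nu_{ij}$ among these pairs. Then $g(L/\lambda)>s$. Moreover, each of these pairs lies in $X_s$ and in a single cell of side $L$.

Split every such cell into $C=\lceil\lambda\sqrt d\rceil^d$ cubes of diameter at most $L/\lambda$. Two points in the same cube have similarity greater than $s$. Let $n_1,n_2,\dots$ count the points of $X_s$ in the cubes. Applying Cauchy–Schwarz in each cell gives
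$$\#\{(i,j):U_{ij}>s\}\le C\sum_tn_t^2\le C\Bigl(\sum_tn_t(n_t-1)+|X_s|\Bigr)\le2Cp_s .$$
Integrating over $s$ yields $\|U\|_1\le2CW$.

Theorem 3.1 with $\eta=\epsilon/C$ now gives expected additive error $O(\epsilon)nW$. This suffices by (1). ∎

## 5 Hierarchical Clustering in High Dimensions

In high dimensions, the growth of $W(\lambda)$ takes over the role of the dimension.

**Theorem 5.1.** *Fix $\kappa\ge1$ and $\epsilon,\gamma\in(0,1)$. For every monotone kernel and every data set such that*
$$W(\lambda)\le\lambda^\kappa W\quad\text{for all }\lambda\ge2,\tag{7}$$
*a $(1-\epsilon)$-approximation for $\mathcal F^+$ can be computed in expected time $O\bigl(n^{1+\gamma}d\,(b+\log d)^2\bigr)$. In particular, this holds for every data set if the kernel is doubling.*

For the last sentence, suppose $g(r)\le2^{\kappa/2}g(2r)$ for all $r$. Then $g(r/\lambda)\le(2\lambda)^{\kappa/2}g(r)\le\lambda^\kappa g(r)$ for $\lambda\ge2$, which gives (7).

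We use two known tools. The first is a sparse spanner, following Har-Peled, Indyk and Sidiropoulos (2013). We include a proof of the version we need.

**Lemma 5.2.** *In time $O(n^{1+\gamma}d(b+\log d))$ one can build a connected graph on the points with $O(n^{1+\gamma/2}(b+\log d)\log n)$ edges. Its shortest-path metric $\rho$ satisfies $\rho_{ij}\ge r_{ij}$. With probability $1-O(1/n)$ it also satisfies $\rho_{ij}\le c\,r_{ij}$ for all $i,j$, where $c=240/\gamma$.*

*Proof.* Every edge receives its Euclidean length. Start with a spanning star. Put $c_0=48/\gamma$ and $\ell=\lceil5\log_2n\rceil$. For every power of two $r$ in $[1,2^{b+1}\sqrt d]$, repeat the following $\lceil4\sqrt n\ln n\rceil$ times: take the common refinement of $\ell$ independent projected cuts of width $c_0r/2$, and add a star on each part.

Fix $i,j$, and consider the scale $r\in[r_{ij},2r_{ij})$. By (2), one repetition keeps the pair together with probability at least $(1-2/c_0)^\ell\ge n^{-1/2}$. So some repetition does, except with probability $n^{-4}$.

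A given point at distance more than $c_0r$ from $v_i$ shares its part with probability at most $2^{-\ell}\le n^{-5}$ per repetition. If no such point ever does, the path through the center of the star has length at most $2c_0r+r_{ij}\le5c_0r_{ij}$. A union bound completes the proof. ∎

The second tool is the random partition of Calinescu, Karloff and Rabani (2001). Its analysis is due to Fakcharoenphol, Rao and Talwar (2004) and Mendel and Naor (2007).

**Lemma 5.3** (Mendel and Schwob, 2009, Theorem 1 and Lemma 2.1). *Let $\rho$ be the shortest-path metric of a graph with $n$ vertices and $m$ edges, and let $\Delta>0$. In expected time $O(m\log n+n\log^2n)$ one can sample a partition into sets of diameter at most $\Delta$ such that, for every $i$ and $t\le\Delta/8$,*
$$\Pr[B_\rho(i,t)\text{ lies in one part}]\ge\left(\frac{|B_\rho(i,\Delta/8)|}{|B_\rho(i,\Delta)|}\right)^{16t/\Delta}.$$

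*Proof of Theorem 5.1.* Build the spanner and condition on its stretch being at most $c$. The failure event costs only $O(1/n)\mathrm{OPT}$.

Sample a partition from Lemma 5.3 at each scale $\Delta=\frac12,1,2,\dots$ below $2^{b+1}\sqrt d$. At larger scales use the trivial partition. Let $\nu_{ij}$ be the smallest scale such that $i$ and $j$ are together at that scale and at all larger ones. Then $\nu$ is an ultrametric, and $\nu_{ij}\ge\rho_{ij}\ge r_{ij}$.

For a constant $\lambda\ge16c$ to be chosen, put $U_{ij}=g(\nu_{ij}/\lambda)$. This is a tree similarity, and
$$\|U\|_1\le W(\lambda)\le\lambda^\kappa W .$$

It remains to bound
$$\|(w-U)^+\|_1=\int_0^\infty\#\{(i,j):w_{ij}>s\ge U_{ij}\}\,ds .$$
For $0\le s<\max_{i,j}w_{ij}$, let $r_s=\max\{r_{ij}:w_{ij}>s\}$. For $i\ne j$ we then have $w_{ij}>s$ exactly when $r_{ij}\le r_s$. Write $N_i(r)=\#\{j\ne i:r_{ij}\le r\}$. Integrating over this range of $s$ gives
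$$\int\sum_iN_i(r_s)\,ds=W,\qquad\int\sum_iN_i(\mu r_s)\,ds\le W(\mu)\quad(\mu\ge2).$$
Apply Jensen's inequality to the probability density $N_i(r_s)/W$ on pairs $(s,i)$. Omitting terms with $N_i(r_s)=0$, we get
$$\int\sum_iN_i(r_s)\ln\frac{N_i(\mu r_s)}{N_i(r_s)}\,ds\le W\ln\frac{W(\mu)}W\le\kappa W\ln\mu.\tag{8}$$

Suppose $w_{ij}>s\ge U_{ij}$. Since $g(r_s)>s$, we have $\nu_{ij}>\lambda r_s$. So the pair is separated at some scale greater than $\lambda r_s/2$. These scales are $\Delta_0,\Delta_1,\dots$, where $\Delta_m$ is the power of two in $(\mu_mr_s/2,\ \mu_mr_s]$ and $\mu_m=2^m\lambda$.

For every pair with $w_{ij}>s$ we have $\rho_{ij}\le cr_s\le\Delta_m/8$. Also,
$$|B_\rho(i,\Delta_m/8)|\ge1+N_i(r_s),\qquad|B_\rho(i,\Delta_m)|\le1+N_i(\mu_mr_s).$$
Use Lemma 5.3 with $t=cr_s$, together with $1-e^{-y}\le y$. The pair is separated at scale $\Delta_m$ with probability at most
$$\frac{32c}{\mu_m}\ln\frac{1+N_i(\mu_mr_s)}{1+N_i(r_s)}\le\frac{32c}{\mu_m}\ln\frac{N_i(\mu_mr_s)}{N_i(r_s)} .$$
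Sum over the $N_i(r_s)$ choices of $j$, then over $i$ and $m$, and integrate over $s$. By (8),
$$\mathbb E\|(w-U)^+\|_1\le32c\kappa W\sum_{m\ge0}\frac{\ln\mu_m}{\mu_m}=O\Bigl(\frac{c\kappa\ln\lambda}{\lambda}\Bigr)W .$$

Choose the constant $\lambda$ so that this is at most $\epsilon W$. Theorem 3.1 with $\eta=\epsilon\lambda^{-\kappa}$ gives expected additive error $O(\epsilon)nW$. There are $O(b+\log d)$ scales, and each query to $w$ costs $O(d)$, so the running time is as stated. ∎

### 5.1 Gaussian kernels

For the Gaussian kernel $w_{ij}=e^{-r_{ij}^2/2\sigma^2}$, condition (7) is needed only at $\lambda=2$. The growth rate of the total Gaussian similarity is a standard estimate of intrinsic dimension (Coifman et al., 2008). The hypothesis below thus says that the data look at most $\kappa$-dimensional at the scale $\sigma$.

It holds with $\kappa=O(1)$ for all dense instances, including those on which the high-dimensional guarantee of CCNY exceeds $1/3$ by a constant. It also allows $W$ to be $O(n)$.

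**Theorem 5.4.** *Fix $\kappa\ge1$ and $\epsilon\in(0,1/2)$. For the Gaussian kernel in any dimension, if $W(2)\le2^\kappa W$, then a $(1-\epsilon)$-approximation for $\mathcal F^+$ can be computed in time $O(nd)+n(\log n)^{O(1)}$.*

*Proof.* Draw a pair $(i,j)$ with probability $w_{ij}/W$. Then
$$\mathbb E\,e^{3r_{ij}^2/8\sigma^2}=W(2)/W\le2^\kappa .$$
Jensen's inequality gives $\mathbb E\,r_{ij}^2\le2\kappa\sigma^2$, and hence $\mathbb E\,r_{ij}\le\sigma\sqrt{2\kappa}$. Put
$$\ell=\lceil\log_2(1/\epsilon)\rceil,\qquad L=\ell\sigma\sqrt{2\kappa}/\epsilon,\qquad\delta=\epsilon^2e^{-8L^2/\sigma^2}.$$
The number $\delta$ depends only on $\kappa$ and $\epsilon$. A constant number of sampled pairs estimates $W/n^2$ to within $\delta/4$ with probability $1-\epsilon$. Condition on this event.

If the estimate is at least $\delta/2$, then $W\ge\delta n^2/4$. Apply Theorem 3.1 with $U_{ij}=1$ for all $i\ne j$ and with $\eta=\epsilon\delta$.

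Otherwise $W<\delta n^2$. Then every point has fewer than $\epsilon n$ other points within distance $2L$. If not, there would be at least $\epsilon^2n^2$ ordered pairs at distance at most $4L$, and they would have total weight at least $\delta n^2$.

In this case, take the common refinement of $\ell$ independent projected cuts of width $L$. Return any tree in which each part is a subtree. By (2), the part containing any given point has expected size at most
$$1+\epsilon n+2^{-\ell}n\le3\epsilon n .$$
The expected fraction of the weight that lies between different parts is at most $\ell\sigma\sqrt{2\kappa}/L=\epsilon$. Therefore
$$\mathbb E\,\mathcal F^+\ge(1-4\epsilon)\,nW/2\ge(1-4\epsilon)\mathrm{OPT}.$$
Rescaling $\epsilon$ completes the proof. ∎

## 6 Hard Instances for Subquadratic Algorithms

We now let the bandwidth $\sigma$ be part of the input, so that $w_{ij}=g(r_{ij}/\sigma)$.

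Suppose $g$ is not doubling. Then for all positive integers $d$ and $M$ there is an $r>0$ with
$$g(r)>M\,g\bigl((1+\tfrac1{4d})r\bigr).\tag{9}$$
Otherwise, iterating the reverse inequality would give $g(r)\le M^{4d}g(2r)$ for all $r$.

Call $g$ *steep* if a rational $r$ satisfying (9) can be computed in time $\operatorname{poly}(d,\log M)$. The Gaussian, Laplace, Epanechnikov and threshold kernels are steep.

**Theorem 6.1.** *Let $g$ be steep and let $\epsilon,\gamma\in(0,1/2]$. Suppose a randomized algorithm $\mathcal A$ takes $n$ points in $\{0,1\}^d$ and a rational bandwidth, and achieves ratio $1/3+\epsilon$ for $\mathcal F^+$. Suppose its running time is $n^{2-\gamma}$ times a polynomial in $d$ and the bit length of the bandwidth. Then, for some $\gamma'>0$, the closest pair among $n$ points in $\{0,1\}^d$ can be found with probability $2/3$ in time $n^{2-\gamma'}\operatorname{poly}(d)$.*

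Karthik and Manurangsi (2019) reduce Bichromatic Closest Pair on Boolean vectors of dimension $d$ to Closest Pair in dimension $d+n^{o(1)}$, with an $n^{o(1)}$ factor of overhead. Orthogonal Vectors reduces to the bichromatic problem (Alman and Williams, 2015). The conclusion of the theorem would therefore refute the Orthogonal Vectors conjecture, which rules out time $n^{2-\Omega(1)}\operatorname{poly}(d)$ for that problem.

*Proof.* Repeated points can be detected by sorting, so assume the points are distinct. For each $t=1,\dots,d$ we run the procedure below, and we return the closest pair examined in any run. The time bound will hold for every $t$. For correctness, it suffices to consider the run in which $t$ is the minimum Hamming distance. Call the pairs at this distance *planted*.

Take $r$ from (9) with $M=n^3$. Since $\sqrt{(t+1)/t}\ge1+\frac1{3d}$, we can compute a rational $\sigma$ with
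$$\sqrt t/\sigma\le r,\qquad\sqrt{t+1}/\sigma\ge(1+\tfrac1{4d})r .$$
All planted pairs then have the same weight $w_0>0$, and every other pair has weight at most $w_0/n^3$.

First examine $\lceil n^{7/4}\rceil$ random pairs. If there are at least $n^{1/4}$ planted pairs, this finds one with constant probability. For correctness we may thus assume that there are fewer. Next, put $\lambda=3/(1+\epsilon)$ and run the following on the whole point set.

> **Algorithm 2: Search$(X)$.**
> 1. If $|X|\le\sqrt n$, examine all pairs in $X$ and stop.
> 2. Run $\mathcal A$ on $X$ with bandwidth $\sigma$, obtaining a tree $\mathcal T$.
> 3. For each non-root node $u$, put $\omega_u=|\text{sibling of }u|/|X|$. Make $\operatorname{Poisson}(\lambda\omega_u)$ calls Search$(u)$, with all choices independent.

Write $m=|X|$ and $\mu_u=|u|/m$. Every binary tree satisfies
$$\sum_{u\ni i,j}\omega_u=1-\frac{|T(i,j)|}m,\qquad\sum_u\omega_u\mu_u\le1,\qquad\sum_u\omega_u\mu_u^2\le\frac13.\tag{10}$$
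The first identity follows by telescoping along a path from the root. The second bound is the average over $i$ of $\sum_{u\ni i}\omega_u\le1$. For the third, siblings of relative sizes $y$ and $z$ contribute
$$y^2z+yz^2=\tfrac13\bigl((y+z)^3-y^3-z^3\bigr),$$
and these contributions telescope.

*Success probability.* Suppose $m>\sqrt n$ and $X$ contains $p\ge1$ planted pairs. Placing their endpoints in one subtree shows that
$$\mathrm{OPT}\ge pw_0(m-2n^{1/4})=(1-o(1))\,pw_0m .$$
The other pairs contribute at most $w_0m/n$ to any tree. Let $Y\in[0,1]$ be the maximum of $1-|T(i,j)|/m$ over the planted pairs in $X$. The guarantee of $\mathcal A$ implies $\mathbb EY\ge\frac13+\epsilon-o(1)$. Since $1+3\epsilon>(1+\epsilon)^2$, we have $\lambda\,\mathbb EY\ge1+\epsilon$ for large $n$.

We prove by induction on $|X|$ that, if $X$ contains a planted pair, Search$(X)$ finds one with probability at least $\alpha=\epsilon/5$. This is clear for $|X|\le\sqrt n$.

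For larger $X$, condition on $\mathcal T$ and consider the nodes containing a pair that attains $Y$. By (10) and the induction hypothesis, the number of successful calls on these nodes is Poisson with mean at least $\lambda Y\alpha$. The success probability is therefore at least
$$\mathbb E\bigl[1-e^{-\lambda Y\alpha}\bigr]\ \ge\ \lambda\alpha\,\mathbb EY-\tfrac12\lambda^2\alpha^2\ \ge\ (1+\epsilon)\alpha-\tfrac92\alpha^2\ \ge\ \alpha .$$

*Running time.* Choose $0<\theta\le\gamma$ with $3^\theta\le1+\epsilon/2$. By Hölder's inequality and (10),
$$\lambda\sum_u\omega_u\mu_u^{2-\theta}\le\lambda\Bigl(\sum_u\omega_u\mu_u^2\Bigr)^{1-\theta}\Bigl(\sum_u\omega_u\mu_u\Bigr)^{\theta}\le\frac{3^\theta}{1+\epsilon}\le\frac{1+\epsilon/2}{1+\epsilon}.$$
Thus the expected sum of $|X|^{2-\theta}$ decreases geometrically with the depth of the recursion. Its total over all calls is $O(n^{2-\theta}/\epsilon)$.

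A call that runs $\mathcal A$ costs at most $|X|^{2-\theta}\operatorname{poly}(d)$, since $d\ge\log_2n$. A call that examines all pairs costs $O(|X|^2d)=O(n^{\theta/2}|X|^{2-\theta}d)$. The expected total time, including the initial sampling, is therefore $n^{2-\theta/2}\operatorname{poly}(d)$.

A constant number of repetitions raises the success probability to $9/10$. Stopping at ten times the bound on the expected running time completes the proof. ∎

## References

- S. Ahmadian, V. Chatziafratis, A. Epasto, E. Lee, M. Mahdian, K. Makarychev, G. Yaroslavtsev. Bisect and conquer: hierarchical clustering via Max-Uncut Bisection. AISTATS 2020. arXiv:1912.06983.
- J. Alman, T. Chu, A. Schild, Z. Song. Algorithms and hardness for linear algebra on geometric graphs. FOCS 2020. arXiv:2011.02466.
- J. Alman, R. Williams. Probabilistic polynomials and Hamming nearest neighbors. FOCS 2015.
- N. Alon, Y. Azar, D. Vainstein. Hierarchical clustering: a 0.585 revenue approximation. COLT 2020. arXiv:2006.01933.
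- S. Arora. Polynomial time approximation schemes for Euclidean traveling salesman and other geometric problems. JACM, 1998.
- S. Arora, D. Karger, M. Karpinski. Polynomial time approximation schemes for dense instances of NP-hard problems. STOC 1995.
- G. Bodwin, S. Vempala. A unified view of graph regularity via matrix decompositions. arXiv:1911.11868, 2019.
- G. Calinescu, H. Karloff, Y. Rabani. Approximation algorithms for the 0-extension problem. SODA 2001.
- M. Charikar, V. Chatziafratis, R. Niazadeh. Hierarchical clustering better than average-linkage. SODA 2019. arXiv:1808.02227.
- M. Charikar, V. Chatziafratis, R. Niazadeh, G. Yaroslavtsev. Hierarchical clustering for Euclidean data. AISTATS 2019. arXiv:1812.10582.
- R. Coifman, Y. Shkolnisky, F. Sigworth, A. Singer. Graph Laplacian tomography from unknown random projections. IEEE Transactions on Image Processing, 2008.
- S. Dasgupta. A cost function for similarity-based hierarchical clustering. STOC 2016.
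- M. Datar, N. Immorlica, P. Indyk, V. Mirrokni. Locality-sensitive hashing scheme based on p-stable distributions. SoCG 2004.
- J. Fakcharoenphol, S. Rao, K. Talwar. A tight bound on approximating arbitrary metrics by tree metrics. JCSS, 2004.
- A. Frieze, R. Kannan. Quick approximation to matrices and applications. Combinatorica, 1999.
- O. Goldreich, S. Goldwasser, D. Ron. Property testing and its connection to learning and approximation. JACM, 1998.
- S. Har-Peled, P. Indyk, A. Sidiropoulos. Euclidean spanners in high dimensions. SODA 2013.
- O. Ibarra, C. Kim. Fast approximation algorithms for the knapsack and sum of subset problems. JACM, 1975.
- Karthik C. S., P. Manurangsi. On closest pair in Euclidean metric: monochromatic is as hard as bichromatic. ITCS 2019. arXiv:1812.00901.
- M. Mendel, A. Naor. Ramsey partitions and proximity data structures. JEMS, 2007.
- M. Mendel, C. Schwob. Fast C-K-R partitions of sparse graphs. Chicago Journal of Theoretical Computer Science, 2009. arXiv:0809.1902.
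- B. Moseley, J. Wang. Approximation bounds for hierarchical clustering: average linkage, bisecting k-means, and local search. NIPS 2017.
- S. Oveis Gharan, L. Trevisan. A new regularity lemma and faster approximation algorithms for low threshold rank graphs. APPROX 2013. arXiv:1212.1831.
- P. Vaidya. An O(n log n) algorithm for the all-nearest-neighbors problem. Discrete & Computational Geometry, 1989.
- D. Vainstein, V. Chatziafratis, G. Citovsky, A. Rajagopalan, M. Mahdian, Y. Azar. Hierarchical clustering via sketches and hierarchical correlation clustering. AISTATS 2021. arXiv:2101.10639.
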